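\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ie}{\mathbb{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\def\<{\langle}
\def\>{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\po}{{\hspace*{-1ex}}{\bf .  }}
\def\proof{\noindent{\it Proof: }}
\def\qed{\ifhmode\unskip\nobreak\fi\hskip5pt
\hbox{\vrule width4pt height6pt depth1.5pt}\medskip}

\begin{document}

\title{Graphs with prescribed mean curvature\\ along an arbitrary vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
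We determine all Riemannian metrics, vector fields and functions $H$ for which
graphs of mean curvature $H$ along the flow lines satisfy interior gradient
estimates or, equivalently, for which the Dirichlet problem is locally solvable
with arbitrary data. No symmetry of the ambient space is needed. In all these
cases we prove Serrin's existence theorem, although the comparison principle may fail.
\end{abstract}

\section{Introduction}

The theory of the mean curvature equation rests on the interior gradient estimate
\cite{BDM} and on Serrin's solution of the Dirichlet problem \cite{Se}. Both were
found for graphs along parallel lines of Euclidean space. The theory also covers
radial graphs \cite{Ra,Ta,BK,TW}, and it has been carried over to Riemannian
products \cite{Sp,AS} and to graphs along a Killing field \cite{DHL,DL1,DLR,Al}.
Dajczer and de Lira \cite{DL} treated graphs along a conformal Killing field with
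integrable orthogonal distribution. Each of these works starts from a symmetry of
the ambient space. The last one ends with the suggestion that its class of metrics
marks the limit of the theory, since the maximum principle is lost beyond it.

In this paper we find the exact limit. We allow any metric and any nonvanishing
vector field, and give one condition that is both necessary and sufficient for the
gradient estimate and for local solvability. It involves neither a symmetry nor a
comparison principle.

Let $\bar M^{n+1}=M^n\times\Ie$, $n\ge2$, where $\Ie$ is an open interval with
coordinate $t$. Endow $\bar M$ with an \emph{arbitrary} smooth Riemannian metric
$\bar g$ and set $Y=\partial_t$. Every nonvanishing vector field has this form
locally. Fix $H\in C^\infty(\bar M)$. The \emph{graph} of
$z\colon\Omega\subset M\to\Ie$ is
$$
\Sigma(z)=\{(x,z(x)):x\in\Omega\},
$$
oriented by the unit normal $N$ with $\<N,Y\>>0$. We call $z$ a \emph{solution}, a
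\emph{subsolution} or a \emph{supersolution} if the mean curvature of $\Sigma(z)$
is, respectively, equal to $H$, at least $H$ or at most $H$.

A \emph{cylinder} is a hypersurface $K=\Gamma\times\Ie$, where $\Gamma$ is any piece
of smooth hypersurface of $M$, together with either of its two unit normals. We
denote its mean curvature by $H_K$. Our condition is the following.
\begin{quote}
{\bf (C)} \ \emph{For every cylinder $K$, we have $Y(H_K-H)\le0$ at all points of
$K$ where $H_K=H$.}
\end{quote}
It depends only on $\bar g$, on $H$ and on the oriented flow lines of $Y$.

\begin{theorem}\po\label{main}
The following assertions are equivalent.
\begin{itemize}
\item[(i)] Condition {\rm (C)} holds.
\item[(ii)] For every open set $U\subset M$, compact set $U_0\subset U$ and compact
interval $J\subset\Ie$, the gradients of all solutions $z\colon U\to J$ are
uniformly bounded on $U_0$.
\item[(iii)] For every compact interval $J\subset\Ie$, each point of $M$ lies in
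arbitrarily small smooth domains $\Omega$ on which every smooth
$\phi\colon\partial\Omega\to J$ is the boundary value of a solution in
$C^2(\Omega)\cap C^0(\bar\Omega)$.
\item[(iv)] If $\<N,Y\>\ge0$ on a connected oriented hypersurface with mean
curvature $H$, then $\<N,Y\>$ is either positive or identically zero.
\end{itemize}
\end{theorem}

When (C) fails, no convexity of the domain can make up for it. There is then a point
such that \emph{every} sufficiently small domain containing it carries smooth data
for which there is no solution (Proposition \ref{nonex}). When (C) holds, Serrin's
theorem is valid on domains of any size, in the following form.

\begin{theorem}\po\label{serrin}
Assume {\rm (C)}. Let $\Omega\subset M$ be a relatively compact domain with smooth,
possibly empty, boundary $\Gamma$, and orient $K=\Gamma\times\Ie$ inwards. Let
$\phi\colon\Gamma\to\Ie$ be smooth and such that
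\be\label{sc}
H_K\ge|H|\quad\mbox{at the points }(x,\phi(x)),\ x\in\Gamma.
\ee
Suppose that there are a subsolution $z_-$ and a supersolution $z_+$ in
$C^2(\bar\Omega)$ with $z_-\le z_+$ in $\Omega$ and $z_-\le\phi\le z_+$ on
$\Gamma$. Then there is a solution $z\in C^\infty(\bar\Omega)$ with
$z|_\Gamma=\phi$ and $z_-\le z\le z_+$.
\end{theorem}

The existence of $z_\pm$ is plainly necessary. Serrin's inequality (\ref{sc}) is not
assumed strict, and it is required only along the prescribed boundary. We do not
assert uniqueness, which is false in this generality (Examples \ref{ex}).

Condition (C) can be made explicit. The metric is written in a unique way as
\be\label{metric}
\bar g=\sigma_t+\psi^2(\dd t+a)^2,
\ee
where $\psi>0$, and $\sigma_t$ and $a$ are a metric and a one-form on $M$ that
depend on $t$. We say that $Y$ is \emph{transversally conformal} if
$\sigma_t=\lambda^2\sigma$ for a fixed metric $\sigma$ and a positive function
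$\lambda=\lambda(x,t)$. In that case we set
$$
m=\lambda^{n-1}\psi\quad\mbox{and}\quad
\omega=\frac{\partial_t(ma)}{m}-\dd_M\log m,
$$
where $\dd_M$ is the differential along $M$.

\begin{theorem}\po\label{structure}
\begin{itemize}
\item[(a)] If $n\ge3$ and {\rm (C)} holds, then $Y$ is transversally conformal.
\item[(b)] If $Y$ is transversally conformal, then {\rm (C)} is equivalent to
\be\label{explicit}
|\partial_t\omega|_\sigma\le n\,\partial_t(\lambda H).
\ee
\item[(c)] If $n=2$ and $H=0$, then {\rm (C)} holds if and only if every nonzero
tangent vector of $M$ is tangent to an arc whose cylinder is minimal.
\end{itemize}
\end{theorem}

For instance, the theory of minimal graphs applies to
$\bar g=\lambda^2\sigma+\lambda^{2-2n}\dd t^2$ for every positive function $\lambda$
of all $n+1$ variables. On the other hand, if $n\ge3$ and $Y$ is not transversally
conformal, then the theory fails for every $H$, however fast it increases along $Y$.

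For a conformal Killing field we obtain the following criterion. The orthogonal
distribution need not be integrable, and the conformal factor may vary along it.

\begin{corollary}\po\label{ck}
Assume that $\pounds_Y\bar g=2\rho\bar g$. Then {\rm (C)} is equivalent to
$$
|(\bar\nabla\rho)^\perp|\le Y(H)+\rho H,
$$
where $\perp$ denotes the component orthogonal to $Y$.
\end{corollary}

For vertical graphs in Euclidean space this is the classical hypothesis
$\partial_tH\ge0$. For radial graphs it is the hypothesis $\partial_r(rH)\ge0$ of
\cite{BK,TW}, written for the outer normal. In the setting of \cite{DL} it reads
$\lambda_tH\ge0$. Thus these hypotheses are all necessary for (ii) and (iii). The
other assumptions of \cite{DL}, namely $(\lambda_t/\lambda)_t\ge0$, the sign of
$\phi$ and the Ricci bound, can only be of use for finding barriers and for
uniqueness.

The criterion gives new results even for minimal surfaces in $\R^3$. Rad\'o
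\cite{Ra} solved the Plateau problem by a graph when the boundary has a convex
parallel or central projection. There are exactly two further projections along
straight lines for which the nonparametric theory works.

\begin{corollary}\po\label{lines}
Let $\bar M$ be an open subset of $\R^{n+1}$, let $H=0$ and assume that the flow
lines are straight. Then {\rm (C)} holds if and only if, near each point of an open
dense subset, the lines
\begin{itemize}
\item[(1)] are parallel, or
\item[(2)] pass through a common point, or
\item[(3)] $n=2$ and they meet a common axis orthogonally, or
\item[(4)] $n=2$ and, after a rigid motion, they are the integral curves of the
field $(\cos\alpha x_3,\sin\alpha x_3,0)$ for some $\alpha\ne0$.
\end{itemize}
\end{corollary}

In case (3), Theorem \ref{serrin} takes the following form.

\begin{corollary}\po\label{axial}
Let $(r,\theta,h)$ be cylindrical coordinates in $\R^3$. Let $\Omega$ be a smooth
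bounded convex domain of the $(\theta,h)$-plane whose width in the $\theta$
direction is less than $\pi$. Then every smooth positive function on
$\partial\Omega$ is the boundary value of a minimal graph $r=z(\theta,h)$ over
$\Omega$.
\end{corollary}

The main observation behind the proofs is that the only term that can obstruct the
maximum principle for $\<N,Y\>$ is $Y(H_K-H)$, computed on an osculating cylinder.
Once this is known we can use Korevaar's test function \cite{Ko} and Serrin's
logarithmic barrier \cite{Se}. Sufficient structure conditions for gradient
estimates for general quasilinear equations go back to \cite{LU,Si}. De Filippis
\cite{DF} recently showed, for a degenerate area functional, that the conditions of
\cite{LU} cannot be dropped. We know of no earlier characterization of the ambient
geometries in which the estimate holds.

\section{Preliminaries}

For a hypersurface $\Sigma$ with unit normal $N$ we set $A=-\bar\nabla N$ and
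$nH_\Sigma=\tr A$. If $\Sigma$ is a level set of $\Psi$ and
$N=\bar\nabla\Psi/|\bar\nabla\Psi|$, then
\be\label{level}
A=-\frac{\bar\nabla^2\Psi|_{N^\perp}}{|\bar\nabla\Psi|}
\quad\mbox{and}\quad nH_\Sigma=-\overline{\mathrm{div}}\,N.
\ee
Functions on $M$ are regarded as functions on $\bar M$. We fix an auxiliary metric
on $M$ and denote by $Dz$ and $z_{i;j}$ the corresponding gradient and Hessian.
Taking $\Psi=t-z$ in (\ref{level}), we see that
$$
\Q[z]:=n(H_{\Sigma(z)}-H)=a^{ij}(x,z,Dz)\,z_{i;j}+b(x,z,Dz)
$$
is a quasilinear elliptic operator with smooth coefficients. In particular,
$C^2$ solutions are smooth. The \emph{angle function} of the graph is
$$
v=\<N,Y\>=1/|\bar\nabla(t-z)|.
$$
On compact subsets of $\bar M$ it is comparable to $(1+|Dz|^2)^{-1/2}$.

The coefficients $a^{ij}$ depend on $z$ and $b$ is not monotone in $z$. The only
comparison we shall use is therefore the pointwise one: if two hypersurfaces are
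tangent at a point, with the same normal $N$, then the one lying on the side of $N$
has there the larger or equal mean curvature. For graphs, this says that
\be\label{touch}
\Q[z](x)\le\Q[w](x)\quad\mbox{if }z\le w\mbox{ near }x\mbox{ and }z(x)=w(x).
\ee
Changing $(t,H)$ to $(-t,-H)$ preserves (C) and exchanges subsolutions with
supersolutions. We refer to this change as the \emph{reflection}.

The next examples follow from Theorem \ref{structure}.

\begin{examples}\po\label{ex}{\em
(a) Take $\bar g=\dd t^2+\cos^2t\,\sigma$ on $\mathbb S^n\times(-\pi/2,\pi/2)$, which
is the round sphere without its poles, and $H=0$. Then $\omega=0$, so (C) holds.
Over a hemisphere $\Omega\subset\mathbb S^n$ we have $H_K=0$. Rotating $\Omega$ about
its boundary gives infinitely many minimal graphs with boundary data $\phi=0$.
\vspace{1ex}

\noindent(b) In the slab $|x_2|<\pi/2$ of $\R^3$ take $H=0$ and
$Y=\partial_2+\tan x_2\,\partial_3$. The flow lines are parametrized by $x_1$ and
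$w=e^{x_3}\cos x_2>0$. The cylinders over the curves $x_1=\mathrm{const}$ are planes,
and those over the curves $w=c_1\cos x_1+c_2\sin x_1$ are translates of Scherk's
doubly periodic surface. Hence (C) holds. We do not classify the families of curved
lines in $\R^3$ with this property.
}\end{examples}

\section{Cylinders}

Let $K$ be a cylinder over $\Gamma=\{d=0\}$, with normal
$\bar\eta=\bar\nabla d/|\bar\nabla d|$, and let $x_0\in\Gamma$. Let $q$ be a function
on $M$ that vanishes at $x_0$ together with its differential, and let $B$ be the
restriction of its Hessian to $T_{x_0}\Gamma$. The cylinder $K'=\{d=q\}$ has the same
normal as $K$ along the flow line over $x_0$. By (\ref{level}), along that line the
second fundamental forms differ by the pull-back of $B/|\bar\nabla d|$. Therefore,
\be\label{bend}
nH_{K'}=nH_K+\frac{\tr_{\sigma_t}B}{|\bar\nabla d|}\quad\mbox{at }(x_0,t).
\ee
We say that $K'$ is obtained by \emph{bending} $K$. Since $n\ge2$, by bending we can
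give the mean curvature any value at a given point.

\begin{lemma}\po\label{mono}
Assume {\rm (C)} and let $K$ be a cylinder. If $H_K\le H$ at $(x_0,t_0)$, then the
same holds at $(x_0,t)$ for all $t\ge t_0$. If $H_K\ge H$ at $(x_0,t_0)$, then the
same holds at $(x_0,t)$ for all $t\le t_0$.
\end{lemma}

\proof Set $h(t)=n(H_K-H)(x_0,t)$. Take $B$ positive definite in (\ref{bend}) and
let $k(t)>0$ be the last term. Bending by $sB$ replaces $h$ by $h+sk$. Given $t$,
apply (C) with $s=-h(t)/k(t)$. We obtain $(h/k)'(t)\le0$. Hence $h/k$ is
nonincreasing.\qed

\noindent\emph{Proof of Theorem \ref{structure}:} (a) Fix $(x_0,t_0)$ and a
hyperplane $E\subset T_{x_0}M$. Choose $\Gamma$ tangent to $E$ with $H_K=H$ at
$(x_0,t_0)$. Let $B$ be a symmetric form on $E$ with $\tr_{\sigma_{t_0}}B=0$.
Bending by $sB$ keeps the equality $H_K=H$ at that point for every $s\in\R$. By (C)
and (\ref{bend}), the derivative of $\tr_{\sigma_t}B$ must vanish at $t_0$. This says
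that $\partial_t\sigma_t|_E$ is orthogonal to all traceless forms, that is, it is a
multiple of $\sigma_t|_E$. If $n\ge3$, any two vectors lie in a common hyperplane.
Hence $\partial_t\sigma_t$ is a multiple of $\sigma_t$, and integration in $t$ gives
$\sigma_t=\lambda^2\sigma$.

(b) Let $\eta$ be the unit normal of $\Gamma$ for $\sigma$, extended as a unit field
on $M$ near $\Gamma$, and let $H_\Gamma$ be the mean curvature of $\Gamma$ in
$(M,\sigma)$. The unit normal of $K$ is
$\bar\eta=\lambda^{-1}(\eta-a(\eta)\partial_t)$, and the volume element of $\bar g$
is $\lambda m\,\dd t\,\dd\mathrm{vol}_\sigma$. Thus
$$
\lambda m\,\overline{\mathrm{div}}\,\bar\eta
=\mathrm{div}_\sigma(m\eta)-\partial_t(m\,a(\eta)),
$$
which gives
$$
n\lambda(H_K-H)=(n-1)H_\Gamma+\omega(\eta)-n\lambda H.
$$
The first term on the right is independent of $t$ and can be given any value.
Therefore (C) holds if and only if
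$\partial_t\omega(\eta)\le n\,\partial_t(\lambda H)$ for all unit vectors $\eta$.

(c) Assume (C) and fix $t_0$. By (\ref{bend}), the condition $H_K(\cdot,t_0)=0$ is a
regular second order ordinary differential equation for the curve $\Gamma$. It can
be solved with any initial point and direction. Lemma \ref{mono}, applied to both
normals, shows that $H_K$ then vanishes identically. Conversely, let $H_K=0$ at
$(x_0,t_0)$, and let $K'$ be a minimal cylinder tangent to $K$ over $x_0$. Since
$\dim\Gamma=1$, formula (\ref{bend}) at $t_0$ forces $B=0$. Hence $H_K=0$ along the
whole flow line over $x_0$.\qed

\section{The angle function}

Let $\Sigma$ be any oriented hypersurface of $\bar M$ and $v=\<N,Y\>$. We denote by
$\nabla$ and $\Delta$ the gradient and Laplacian of $\Sigma$, and by $Y^T$ the
tangential part of $Y$. We have $\nabla v=G(N,A)$, where
\be\label{grad}
\<G(N,A),X\>=-\<AY^T,X\>+\<\bar\nabla_XY,N\>\quad\mbox{for }X\perp N.
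\ee
We differentiate once more and use the Codazzi equation
$$
\<\mathrm{div}\,A,X\>=X(\tr A)-\mathrm{Ric}_{\bar M}(N,X).
$$
This gives
\be\label{lap}
\Delta v+|A|^2v=F(N,A)-nY^T(H_\Sigma-H),
\ee
where, for an orthonormal basis $e_1,\ldots,e_n$ of $N^\perp$,
\begin{eqnarray*}
F(N,A)&=&-2\sum_i\<Ae_i,\bar\nabla_{e_i}Y\>+\<\bar\nabla_NY,N\>\tr A\\
&&+\sum_i\<\bar\nabla^2_{e_i,e_i}Y,N\>+\mathrm{Ric}_{\bar M}(N,Y^T)-nY^T(H).
\end{eqnarray*}
We regard $F$ and $G$ as defined for every unit vector $N\in T\bar M$ and every
symmetric endomorphism $A$ of $N^\perp$. Both are affine in $A$, with coefficients
that depend smoothly on $N$.

\begin{lemma}\po\label{jets}
Condition {\rm (C)} holds if and only if $F(N,A)\le0$ whenever
\be\label{jet}
\<N,Y\>=0,\quad G(N,A)=0\quad\mbox{and}\quad\tr A=nH.
\ee
\end{lemma}

\proof On a cylinder we have $v\equiv0$. Hence $G(N,A)=0$, and (\ref{lap}) becomes
$$
F(N,A)=nY(H_K-H).
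$$
It remains to see that every pair $(N,A)$ with $\<N,Y\>=0$ and $G(N,A)=0$ comes from
a cylinder. Take any cylinder with normal $N$ at the given point, and let $A_0$ be
its Weingarten map there. By (\ref{grad}) we have $(A-A_0)Y=0$. Thus $A-A_0$ is the
pull-back of a symmetric form on the tangent space of $\Gamma$, and we can add it by
bending.\qed

\begin{proposition}\po\label{key}
Assume {\rm (C)} and let $\mathcal K\subset\bar M$ be compact. There is a constant
$C$ such that, on every hypersurface with mean curvature $H$,
\be\label{ineq}
\Delta v\le C(v+|\nabla v|)
\ee
at all points of $\mathcal K$ where $v\ge0$.
\end{proposition}

\proof We claim that
\be\label{claim}
F(N,A)\le C|\nabla v|+Cv(1+|A|).
\ee
This is clear where $v\ge|Y|/2$, so we assume that $0\le v<|Y|/2$. Let $O$ be the
rotation in the plane of $N$ and $Y$, by the least angle, that takes $N$ to a vector
$N_0\perp Y$. Then $|O-I|\le Cv$. Set $A_1=OAO^{-1}$. We have
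$$
|F(N,A)-F(N_0,A_1)|\le Cv(1+|A|)
$$
and
$$
|G(N_0,A_1)|\le|\nabla v|+Cv(1+|A|).
$$
Since $n\ge2$, there is a traceless symmetric endomorphism $B$ of $N_0^\perp$ with
$$
BY=G(N_0,A_1)\quad\mbox{and}\quad|B|\le C|G(N_0,A_1)|.
$$
The pair $(N_0,A_1+B)$ satisfies (\ref{jet}). By Lemma \ref{jets} we have
$F(N_0,A_1+B)\le0$, and hence $F(N_0,A_1)\le C|B|$. This proves (\ref{claim}).
Finally, we insert (\ref{claim}) into (\ref{lap}) and use
$Cv|A|\le v|A|^2+C^2v/4$.\qed

\section{The proofs of Theorems \ref{main} and \ref{serrin}}\label{proofs}

Both (C) and (\ref{sc}) concern only hypersurfaces tangent to $Y$. We may therefore
deform the equation at will for bounded gradients without affecting them. This
freedom will take the place of the comparison principle.
\medskip

\noindent\emph{Proof of Theorem \ref{serrin}:} Choose $\epsilon>0$ such that
$$
\mathcal K=\{(x,t):x\in\bar\Omega,\ z_-(x)-\epsilon\le t\le z_+(x)+\epsilon\}
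$$
is contained in $\bar M$. Choose $z_0\in C^\infty(\bar\Omega)$ with
$z_0|_\Gamma=\phi$ and $z_--\epsilon/2\le z_0\le z_++\epsilon/2$. Let $L$ be larger
than $|Dz_0|$ and $|Dz_\pm|$. Let $\chi$ be a smooth function equal to $1$ on $[0,L]$
and to $0$ on $[L+1,\infty)$. Choose a constant $\Lambda$ such that
\be\label{Lambda1}
|\partial_c\Q[w+c](x)|<\Lambda\quad\mbox{for }w\in\{z_-,z_0,z_+\}
\mbox{ and }(x,w(x)+c)\in\mathcal K,
\ee
and
\be\label{Lambda2}
\Lambda\epsilon/2>\sup|\Q[z_\pm\pm\epsilon]|+\sup|\Q[z_0]|.
\ee
For $\tau\in[0,1]$ we consider the problem
\be\label{family}
\left\{\begin{array}{l}
\!\Q[z]=\chi(|Dz|)\,f_\tau(x,z),
\vspace{1ex}\\
\!z|_\Gamma=\phi,
\end{array}\right.
\ee
where
$$
f_\tau(x,t)=(1-\tau)\Lambda\big((t-z_+)^+-(z_--t)^+\big)
+\tau\big(\Q[z_0]+\Lambda(t-z_0)\big).
$$
A solution $z\in C^2(\bar\Omega)$ of (\ref{family}) will be called
\emph{admissible} if its graph lies in $\mathcal K$. On the open set where
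$|Dz|>L+1$, such a function is smooth and satisfies $\Q[z]=0$.

Propositions \ref{C1b} and \ref{C1g} below bound the admissible solutions in
$C^1(\bar\Omega)$, uniformly in $\tau$. By the H\"older gradient estimate of
Ladyzhenskaya and Ural'tseva \cite[Theorem 13.7]{GT}, there are $\beta\in(0,1)$ and
$R$ such that they all satisfy $|z|_{1,\beta}<R$. Set
$$
\mathcal O=\{w\in C^{1,\beta}(\bar\Omega):\
z_--\epsilon<w<z_++\epsilon\mbox{ on }\bar\Omega,\ |w|_{1,\beta}<R\}.
$$
For $w\in\bar{\mathcal O}$, let $T_\tau w$ be the solution $z$ of the linear problem
$$
a^{ij}(x,w,Dw)z_{i;j}-z=\chi(|Dw|)f_\tau(x,w)-b(x,w,Dw)-w,\qquad z|_\Gamma=\phi.
$$
By Schauder theory, $T_\tau$ is a compact homotopy. Its fixed points are the
admissible solutions.

We now use Proposition \ref{C0}. By part (a), there are no fixed points on
$\partial\mathcal O$. By part (b), the only fixed point of $T_1$ is $z_0$. The map
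$T_1$ is differentiable at $z_0$, and the kernel of $I-T_1'(z_0)$ is the Dirichlet
kernel of the linearization of (\ref{family}). This linearization is elliptic and its
zero order coefficient is $\partial_c\Q[z_0+c]|_{c=0}-\Lambda<0$. So the kernel is
trivial, and the Leray--Schauder degree of $I-T_1$ on $\mathcal O$ is $\pm1$.

It follows that $T_0$ has a fixed point $z$. By part (c) we have $z_-\le z\le z_+$,
so that $\Q[z]=0$. Elliptic regularity gives $z\in C^\infty(\bar\Omega)$.\qed

\noindent\emph{Proof of Theorem \ref{main}:} Assume (C). Then (ii) is Proposition
\ref{C1i}, and (iv) follows from (\ref{ineq}) and the strong maximum principle.

To prove (iii), let $J=[t_-,t_+]$, let $\Omega=\{|x|<r\}$ in local coordinates, and
set
$$
z_\pm=t_\pm\pm\kappa(r^2-|x|^2).
$$
For bounded gradients the operator $\Q$ is uniformly elliptic with $b$ bounded. Thus,
if we take $\kappa$ large and then $r$ small, we have $\Q[z_+]<0<\Q[z_-]$. Moreover,
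(\ref{level}) gives $H_K\ge c/r$ on $\partial\Omega\times J$ for small $r$, with
$c>0$. Hence Theorem \ref{serrin} applies to all smooth
$\phi\colon\partial\Omega\to J$.

If (C) fails, then (iii) fails by Proposition \ref{nonex}, while (ii) and (iv) fail
by Proposition \ref{blow}.\qed

\section{Height estimates}

In this section and the next two we keep the hypotheses of Theorem \ref{serrin} and
the notation of Section \ref{proofs} whenever we refer to admissible solutions.

\begin{proposition}\po\label{C0}
Let $z$ be an admissible solution of (\ref{family}).
\begin{itemize}
\item[(a)] We have $z_--\epsilon<z<z_++\epsilon$ on $\bar\Omega$.
\item[(b)] If $\tau=1$, then $z=z_0$.
\item[(c)] If $\tau=0$, then $z_-\le z\le z_+$.
\end{itemize}
\end{proposition}

\proof By reflection it suffices to prove the upper bounds. Let $w$ be either $z_+$
or $z_0$, and suppose that $c=\max(z-w)>0$. The maximum is attained at an interior
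point $x$. There $Dz=Dw$, so $\chi=1$, and (\ref{touch}) yields
\be\label{contact}
f_\tau(x,w(x)+c)\le\Q[w+c](x).
\ee
If $w=z_+$ and $c=\epsilon$, the left side is at least
$(1-\tau)\Lambda\epsilon+\tau(\Q[z_0]+\Lambda\epsilon/2)$. This contradicts
(\ref{Lambda2}) and proves (a).

By (\ref{Lambda1}), the right side of (\ref{contact}) is less than
$\Q[w](x)+\Lambda c$. If $\tau=1$ and $w=z_0$, the left side equals
$\Q[z_0](x)+\Lambda c$. If $\tau=0$ and $w=z_+$, it equals $\Lambda c$, while
$\Q[z_+]\le0$. Both cases are impossible.\qed

\section{Boundary gradient estimates}

We now slide a barrier along the flow lines. Lemma \ref{mono} provides Serrin's
inequality at all the heights where it is needed.

\begin{proposition}\po\label{C1b}
There is a constant $C$, independent of $\tau$, such that $\sup_\Gamma|Dz|\le C$ for
every admissible solution of (\ref{family}).
\end{proposition}

\proof Fix a compact interval $J\subset\Ie$ with
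$\mathcal K\subset\bar\Omega\times J$. Let $d$ be the distance to $\Gamma$ in the
auxiliary metric. On a collar of $\Gamma$ where $d$ is smooth, extend $\phi$ to be
constant along the normal geodesics. Let $K_d$ denote the level sets of $d$ in
$\bar M$, with normal $\bar\eta=\bar\nabla d/|\bar\nabla d|$.

By (\ref{sc}) and Lemma \ref{mono} for the outer normal of $K$, we have $H_K+H\ge0$
at $(x,t)$ whenever $x\in\Gamma$ and $t\ge\phi(x)$. Hence, over the collar,
\be\label{near}
H_{K_d}+H\ge-Cd\quad\mbox{for }t\in J\mbox{ with }t\ge\phi(x).
\ee
Set
$$
f(d)=\frac1\nu\log(1+\mu d)\quad\mbox{and}\quad
\xi=\frac1{f'}=\nu\Big(d+\frac1\mu\Big),
$$
where $\nu\ge1$ and $\mu>0$. Then $f''=-\nu/\xi^2$ and $d\le\xi$.

Consider the graph of $w=\phi+f(d)+c$, where $c\ge0$, at a point whose height lies in
$J$. Write $u=t-\phi$. Along the graph we have $\nabla d=\xi\nabla u$, so
(\ref{level}) with $\Psi=u-f(d)$ gives
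$$
nH_{\Sigma(w)}=
\frac{\tr_{N^\perp}\bar\nabla^2d-\xi\tr_{N^\perp}\bar\nabla^2u-\nu\xi|\nabla u|^2}
{|\bar\nabla d-\xi\bar\nabla u|}.
$$
For small $\xi$ we have $N=-\bar\eta+O(\xi)$. In particular $v=O(\xi)$ and
$Y^T(u)=1+O(\xi)$, so $|\nabla u|$ is bounded away from zero. Using (\ref{near}), we
find positive constants $\xi_0,c_0,C_0$, independent of $\nu,\mu$ and $c$, such that
$$
\Q[w]\le-n(H_{K_d}+H)+C\xi-c_0\nu\xi\le(C_0-c_0\nu)\xi\quad\mbox{if }\xi\le\xi_0.
$$
We may also assume that $\xi\le\xi_0$ implies $|Dw|>L+1$.

Fix $\nu>C_0/c_0$. Next fix $\delta\le\xi_0/2\nu$ so that $\{d\le\delta\}$ lies in
the collar. Finally, fix $\mu\ge1/\delta$ so that $f(\delta)$ exceeds the length of
$J$. Then $\xi\le\xi_0$ on $\{d\le\delta\}$.

Let $c$ be the maximum of $z-\phi-f(d)$ on $\{d\le\delta\}$. If $c>0$, it is attained
at a point with $0<d<\delta$. At this point $w$ touches $z$ from above and
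$|Dz|>L+1$. Thus $0=\Q[z]\le\Q[w]<0$, which is absurd. Hence $z\le\phi+f(d)$ near
$\Gamma$. The reflection gives a lower barrier, and the estimate follows.\qed

\section{Interior gradient estimates}

The following is Korevaar's argument \cite{Ko}. It tolerates the gradient term in
(\ref{ineq}).

\begin{lemma}\po\label{kor}
Assume {\rm (C)}. Let $\zeta$ be a smooth function with $Y(\zeta)\ne0$ on a compact
set $\mathcal K\subset\bar M$. There are positive constants $k$ and $v_0$ with the
following property. On a graph with mean curvature $H$, neither $e^{k\zeta}/v$ nor
$(e^{k\zeta}-1)/v$ has a positive local maximum at a point of $\mathcal K$ where
$v<v_0$.
\end{lemma}

\proof We have $Y^T(\zeta)=Y(\zeta)-vN(\zeta)$. Thus $|\nabla\zeta|\ge c>0$ where
$v<v_0$, provided that $v_0$ is small. Moreover, $|\nabla\zeta|$ and
$$
\Delta\zeta=\tr_{N^\perp}\bar\nabla^2\zeta+nH\,N(\zeta)
$$
are bounded. Let $w$ be $e^{k\zeta}$ or $e^{k\zeta}-1$. At a positive local maximum
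of $w/v$ we have $\nabla w/w=\nabla v/v$ and $\Delta w/w\le\Delta v/v$. Then
(\ref{ineq}) gives $\Delta w\le C(w+|\nabla w|)$. Dividing by $e^{k\zeta}$, we obtain
$c^2k^2\le C'(1+k)$, which is false for $k$ large.\qed

\begin{proposition}\po\label{C1i}
Condition {\rm (C)} implies assertion (ii) of Theorem \ref{main}.
\end{proposition}

\proof Let $J=[t_-,t_+]$ with $t_-<t_+$, and let $\{|x|\le r\}\subset U$ be a
coordinate ball. Apply Lemma \ref{kor} on $\{|x|\le r\}\times J$ to
$$
\zeta=1-\frac{|x|^2}{r^2}-\frac{t-t_-}{2(t_+-t_-)}.
$$
We have $\zeta\le1$ everywhere, $\zeta\le0$ for $|x|=r$, and $\zeta\ge1/4$ for
$|x|\le r/2$. So the maximum of $(e^{k\zeta}-1)/v$ on the graph is positive and
interior, and there $v\ge v_0$. It follows that
$$
v\ge v_0e^{-k}(e^{k/4}-1)\quad\mbox{for }|x|\le r/2.
$$
Finitely many of the smaller balls cover $U_0$.\qed

\begin{proposition}\po\label{C1g}
There is a constant $C$, independent of $\tau$, such that $\sup_\Omega|Dz|\le C$ for
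every admissible solution of (\ref{family}).
\end{proposition}

\proof Apply Lemma \ref{kor} with $\zeta=t$. Decrease $v_0$ so that $v<v_0$ implies
$|Dz|>L+1$. Near a point where $v<v_0$ the graph then has mean curvature $H$. Hence
the maximum of $e^{kt}/v$ is attained either on $\Gamma$ or at a point where
$v\ge v_0$. We conclude by Proposition \ref{C1b}.\qed

\section{Necessity of the condition}

In this section we assume that (C) fails. Then there are a cylinder $K$ and a point
$(x_0,t_0)\in K$ at which
\be\label{fail}
H_K=H\quad\mbox{and}\quad\gamma:=nY(H_K-H)>0.
\ee
We choose coordinates $x=(x',x_n)$ centered at $x_0$ such that $K=\{x_n=0\}$ and the
normal of $K$ points towards $x_n<0$. We also assume that $t_0=0$.

\begin{proposition}\po\label{nonex}
Let $\ell>0$ satisfy $[-\ell,\ell]\subset\Ie$. There is $r>0$ such that every smooth
domain $\Omega$ with $x_0\in\Omega\subset\{|x|<r\}$ carries a smooth function
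$\phi\colon\partial\Omega\to[-\ell,\ell]$ that is not the boundary value of any
solution in $C^2(\Omega)\cap C^0(\bar\Omega)$.
\end{proposition}

\proof By (\ref{fail}), there is $t_1\in(0,\ell)$ such that $H_K>H$ at $(x_0,t_1)$
and $H_K<H$ at $(x_0,-t_1)$. Set
$$
P=x_n-\mu\big(|x'|^2+(t-t_1)^2\big)
\quad\mbox{and}\quad V=\{|x|\le r,\ |t-t_1|\le\delta\}.
$$
Choose $\mu\in(0,1)$, then $\delta<\ell-t_1$, and then $r<1$, all small. We can
arrange that $2r<\mu\delta^2$ and that the level sets of $P$ in $V$, oriented towards
decreasing $P$, have mean curvature greater than $H$.

Given $\Omega$, let $3\varrho=\min_{\partial\Omega}|x|$. Take a smooth
$\phi\colon\partial\Omega\to[-\ell,\ell]$ with
$$
\phi=\ell\ \mbox{ where }x_n\ge\mu\varrho^2
\quad\mbox{and}\quad
\phi=-\ell\ \mbox{ where }x_n\le-\mu\varrho^2.
$$
Suppose that $z$ is a solution with boundary data $\phi$. We claim that
$z(x_0)>t_1$.

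If not, the compact set
$$
E=\{(x,t):x\in\bar\Omega,\ |t-t_1|\le\delta,\ t\ge z(x)\}
$$
contains $(x_0,t_1)$. Thus $P$ attains its maximum on $E$ at a point $p=(x,t)$ with
$P(p)\ge0$. Since $x_n\le r<\mu\delta^2$, we have $|t-t_1|<\delta$.

Suppose that $x\in\partial\Omega$. Then $|x|\ge3\varrho$ and $x_n\ge\mu|x'|^2$.
Either $|x'|\ge\varrho$ or $x_n\ge\varrho$, and in both cases $x_n\ge\mu\varrho^2$.
Hence $z(x)=\ell>t$, which contradicts $p\in E$. So $x\in\Omega$.

Since $P$ has no critical points, $p$ lies on $\Sigma(z)$. The level set of $P$
through $p$ is tangent to $\Sigma(z)$ there, and lies locally below it. The normal
$N$ points into $E$, hence towards decreasing $P$. Therefore this level set has mean
curvature at most $H$ at $p$. This contradiction proves the claim.

We now apply the reflection, change $x_n$ to $-x_n$ and reverse the normal of $K$.
Taking $\mu,\delta,r$ small enough for both cases, the same argument gives
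$z(x_0)<-t_1$. This is absurd.\qed

\begin{proposition}\po\label{blow}
There is a hypersurface with mean curvature $H$ on which $v\ge0$ vanishes at exactly
one point. It is a limit of graphs of solutions whose gradients are unbounded in the
interior of a fixed domain.
\end{proposition}

\proof Write $y=(x',t)\in\R^n$ and consider hypersurfaces $x_n=f(y)$, oriented
towards decreasing $x_n$. On these, $v$ is a positive multiple of $\partial_tf$. By
(\ref{level}), the mean curvature is $H$ if and only if
\be\label{side}
c^{ij}(y,f,Df)f_{ij}=B(y,f,Df),
\ee
where the coefficients are smooth and $(c^{ij})$ is positive definite. By
(\ref{fail}),
$$
B(y,0,0)=n(H_K-H)=\gamma t+l(x')+O(|y|^2)
$$
for a linear form $l$.

Let $\mathcal L=c^{ij}(0,0,0)\partial_i\partial_j$ and let $\kappa>0$ be defined by
$\mathcal L(\kappa|y|^2)=\gamma$. The function $\kappa(|x'|^2t+t^3/3)$ is mapped by
$\mathcal L$ to $\gamma t$ plus a linear form in $x'$. Adding a suitable cubic form
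in $x'$, we obtain a polynomial $g_0$ with
$$
\mathcal Lg_0=\gamma t+l(x')\quad\mbox{and}\quad\partial_tg_0=\kappa|y|^2.
$$
The substitution $f(y)=r^3g(y/r)$ turns (\ref{side}) into
$$
c^{ij}(ry,r^3g,r^2Dg)\,g_{ij}=r^{-1}B(ry,r^3g,r^2Dg).
$$
This equation depends smoothly on $r$ up to $r=0$, where it becomes
$\mathcal Lg=\gamma t+l(x')$. We apply the implicit function theorem in
$C^{3,1/2}$ of the closed unit ball, with boundary values $g_0+st$. For small $r$
and $s$ we obtain solutions $g_{r,s}$, depending continuously on $(r,s)$, with
$g_{0,s}=g_0+st$.

Fix $s_0>0$ small and then $r>0$ small. For $|s|\le s_0$, the function
$\partial_tg_{r,s}$ is $C^2$-close to $\kappa|y|^2+s$. So it is strictly convex and
has a unique minimum point $y_s$, which is interior. The point $y_s$ and the minimum
value are continuous in $s$, and this value is negative for $s=-s_0$ and positive for
$s=s_0$. Let $s_*$ be the largest parameter for which it vanishes. The hypersurface
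given by $s_*$ has $v\ge0$ with exactly one zero.

Let $f_s$ be the solution of (\ref{side}) that corresponds to $g_{r,s}$. For $s>s_*$
we have $\partial_tf_s>0$, so the hypersurface is the graph of a solution $z_s$ over
the image of the map $y\mapsto(x',f_s(y))$. The function $f_{s_*}$ is still strictly
increasing in $t$. Hence, for $s$ near $s_*$, these images contain a fixed
neighborhood of the image $x_*$ of $ry_{s_*}$. The functions $z_s$ take values in a
fixed compact interval. As $s\downarrow s_*$, the images of the points $ry_s$ tend to
$x_*$, and there $\partial z_s/\partial x_n=1/\partial_tf_s\to\infty$.\qed

\section{Proof of corollaries}

\noindent\emph{Proof of Corollary \ref{ck}:} We have $\bar g=\lambda^2\bar g_0$,
where $\partial_t\log\lambda=\rho$ and $\bar g_0$ is independent of $t$. Thus $Y$ is
transversally conformal, and both $a$ and $m/\lambda^n$ are independent of $t$. It
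follows that
$$
\partial_t\omega=-n(\dd_M\rho-\rho_t\,a).
$$
For a $\sigma$-unit vector $\eta$, this gives
$\partial_t\omega(\eta)=-n\lambda\,\bar\eta(\rho)$, where
$\bar\eta=\lambda^{-1}(\eta-a(\eta)\partial_t)$ ranges over the unit vectors
orthogonal to $Y$. Since $\partial_t(\lambda H)=\lambda(Y(H)+\rho H)$, the result
follows from (\ref{explicit}).\qed

\noindent\emph{Proof of Corollary \ref{lines}:} By Lemma \ref{jets} and continuity,
(C) holds as soon as it holds on a dense subset. The families (1) and (2) satisfy (C)
by Corollary \ref{ck}, applied to a constant field and to the position field.

To treat (3) and (4), describe a horizontal line of $\R^3$ by its direction
$(\cos\theta,\sin\theta,0)$, its height $h$ and the constant
$p=x_2\cos\theta-x_1\sin\theta$. A one-parameter family of such lines with
$\dd\theta\ne0$ and $\dd h\ne0$ sweeps out a helicoid exactly when, as functions of
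$\theta$,
\be\label{heli}
h''=0\quad\mbox{and}\quad p''+p=0.
\ee
The family (3) is $\{p=0\}$, and the cylinders over the straight lines of the
$(\theta,h)$-plane are helicoids or planes. The family (4) is $\{\theta=\alpha h\}$.
Its cylinders over the curves $p=c_1\cos\theta+c_2\sin\theta$ are helicoids, and
those over the curves $\theta=\mathrm{const}$ are planes. By Theorem
\ref{structure}(c), both families satisfy (C).

Conversely, assume (C). It suffices to show that every open set contains an open
subset on which the lines are of one of the four types. We may take $|Y|=1$. Let $S$
be the restriction of $\bar\nabla Y$ to $Y^\perp$. If $S$ is a multiple of the
identity on an open set, then $Y^\perp$ is integrable there with umbilical leaves.
These are pieces of hyperplanes or spheres, and we are in case (1) or (2).
\medskip

\noindent\emph{Case $n\ge3$.} By Theorem \ref{structure}(a) we have $S=\rho I+B$,
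where $\rho=\partial_t\log\lambda$ and $B$ is skew-symmetric. Since the flow lines
are unit speed geodesics, $\psi=1$ and $\partial_ta=0$. Thus
$\partial_t\omega=-(n-1)(\dd_M\rho-\rho_t\,a)$, and (\ref{explicit}) says that $\rho$
is constant in the directions of $Y^\perp$. The Riccati equation
$\bar\nabla_YS=-S^2$ splits into
$$
Y(\rho)I=-\rho^2I-B^2\quad\mbox{and}\quad\bar\nabla_YB=-2\rho B.
$$
Suppose that $B\ne0$ on a connected open set. Then $Y^\perp$ is nowhere integrable
there, so $\rho$ is constant. The first equation gives $|B|^2=n\rho^2$. Hence $|B|$
is constant and $\rho\ne0$, which contradicts the second equation. So $B=0$.
\medskip

\noindent\emph{Case $n=2$.} By Theorem \ref{structure}(c), every direction in $M$ is
tangent to an arc whose cylinder is a ruled minimal surface. By Catalan's theorem,
this is a piece of a plane or of a helicoid. Let $u\colon M\to\mathbb S^2$ be the
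direction of the lines. We may assume that $u$ has constant rank. Rank zero is
case (1).

Suppose that the rank is two. We regard $M$ as an open subset of $\mathbb S^2$, and
may assume that $S$ is nowhere a multiple of the identity. A planar cylinder is
tangent to an eigenvector of $S$. So at each point all directions but at most two
give helicoids. We now use that helicoids are geodesics in the space of lines
(cf.\ \cite{GK}). Let $X(u)=c\times u$, where $c$ is any point of the line with
direction $u$. This is a vector field on $M\subset\mathbb S^2$. Along a helicoid,
$u(\theta)$ is a unit speed great circle with pole $e$, and
$$
X=c_0\times u+\alpha\theta\,e\times u
$$
for constants $c_0$ and $\alpha$. Then $X''+X$ is normal to the sphere, that is, $X$
is a Jacobi field along the circle. By continuity this holds in all directions, so
$X$ is an affine vector field. The Lie derivative of the metric along $X$ is then
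parallel, hence a constant multiple of the metric. The constant is zero because the
curvature is constant and nonzero. Therefore $X$ is a Killing field. So
$X=c_0\times u$ for a fixed $c_0$, and all the lines pass through $c_0$.

Suppose finally that the rank is one. The directions of the rulings of a plane or a
helicoid lie on a great circle. Taking a minimal cylinder transversal to
$\ker\dd u$, we may thus assume that all the lines are horizontal. On $M$ we have
$\dd\theta\ne0$, and also $\dd h\ne0$ since the lines foliate an open set. A minimal
cylinder along which both $\theta$ and $h$ vary is not planar, so it satisfies
(\ref{heli}).

If $\dd\theta\wedge\dd h\equiv0$, then $h$ is a function of $\theta$. It is affine by
(\ref{heli}), and we are in case (4). If $\dd\theta\wedge\dd h\ne0$, we write
$p=p(\theta,h)$. Then (\ref{heli}) gives
$$
p_{\theta\theta}+2s\,p_{\theta h}+s^2p_{hh}+p=0\quad\mbox{for all }s\ne0.
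$$
Hence $p_{hh}=p_{\theta h}=0$ and $p_{\theta\theta}+p=0$. Differentiating the last
equation in $h$, we get $p_h=0$. So $p=c_1\cos\theta+c_2\sin\theta$, and the lines
meet a common vertical axis. This is case (3).\qed

\noindent\emph{Proof of Corollary \ref{axial}:} Here $t=r$ and
$\bar g=\dd r^2+r^2\dd\theta^2+\dd h^2$. Condition (C) holds by Corollary
\ref{lines}. The cylinders over the tangent lines of $\partial\Omega$ are minimal.
So the convexity of $\Omega$ and (\ref{bend}) give $H_K\ge0$. The round cylinder
$z_+=\max\phi$ is a supersolution. After a rotation we have $|\theta|<\pi/2$ on
$\bar\Omega$. For small $\epsilon>0$, the plane $z_-=\epsilon/\cos\theta$ is a
solution with $z_-\le\min\phi$. Theorem \ref{serrin} now applies.\qed

\begin{remark}\po{\em
The final remark of \cite{DL} concerns the conformally product metrics
$\bar g=\lambda^2(x,t)(\sigma+\dd t^2)$. It proposes, as the borderline of the
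theory, that $\lambda$ should separate variables. For these metrics
$\omega=-n\,\dd_M\log\lambda$, and (C) becomes
$$
|\dd_M\partial_t\log\lambda|_\sigma\le\partial_t(\lambda H).
$$
For $H=0$ this says precisely that $\lambda$ separates variables. Within this class,
therefore, the proposal is correct for minimal graphs in the strongest sense: for any
other $\lambda$, solutions fail to exist on arbitrarily small domains. For general
$H$ the class of admissible factors is larger, and it is given exactly by the
inequality above.
}\end{remark}

\end{document}
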